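\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\co}{\mathcal{O}}
\newcommand{\Ok}{\mathcal{O}_k}
\newcommand{\kbar}{\overline{k}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title[Vojta's exceptional set and the degree]{An elementary proof that the exceptional set in Vojta's conjecture depends on the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levin proved that on a semistable elliptic surface no single exceptional set can serve in Vojta's conjecture for algebraic points of every degree. We give a short elementary proof, with the same constant, by reading all the terms of Vojta's inequality off three monic equations. The argument also removes a parity hypothesis from the quantitative form of the theorem.
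\end{abstract}
\maketitle

\section{Introduction}

A conjecture of Vojta \cite{Vo,Vo2} limits how closely an algebraic point can approach a divisor, in terms of the discriminant of its field of definition.
\begin{conjecture}[Vojta]
\label{Vconj}
Over a number field $k$, consider a nonsingular complete variety $X$, a canonical divisor $K$, a normal crossings divisor $D$, and a big divisor $A$. Given a finite set $S$ of places of $k$, a real number $\epsilon>0$, and an integer $r\geq 1$, there is a Zariski-closed set $Z\subsetneq X$ outside of which every $P\in X(\kbar)$ with $[k(P):k]\leq r$ satisfies
\begin{equation}
\label{Vineq}
m_{D,S}(P)+h_K(P)\leq d(P)+\epsilon h_A(P)+O(1).
\end{equation}
\end{conjecture}
The heights and the proximity function $m_{D,S}$ are absolute and logarithmic, as in \cite{Vo}, and $d(P)$ is the logarithm of the root discriminant of $k(P)$.

The \emph{exceptional set} $Z$ is known to depend on $\epsilon$, by examples of Vojta \cite{Vo3} for $r=2$ and of Levin, McKinnon, and Winkelmann \cite{LMW} for $r=1$. The dependence on $r$ was settled by Levin \cite[Th.~2, Cor.~3]{Lev}, following geometric examples of Autissier, Chambert-Loir, and Gasbarri \cite{ACG}.
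\begin{theorem}[Levin]
\label{tintro}
Suppose that $X\to\PP^1$ is a semistable elliptic surface with a section, over a number field, and that $D$ is a sum of distinct fibers which includes every singular fiber. Then Conjecture \ref{Vconj} cannot hold for $X$ and $D$ with $Z$ independent of $r$.
\end{theorem}
\begin{corollary}[Levin]
\label{call}
Conjecture \ref{Vconj} becomes false if the bound on $[k(P):k]$ is dropped, even if the $O(1)$ term may vary with this degree.
\end{corollary}

The only earlier proof that we know is Levin's. It pulls back integral points of the punctured line to torsion curves in $X$. Besides Kodaira's canonical bundle formula, it rests on three results: Mahler's inequality \cite{Mah} bounds the discriminants on the line, the Chevalley--Weil theorem carries that bound to the torsion curves, and the disjointness of these curves from the zero section, singular fibers included \cite[VII.3.2]{Mir}, controls $h_A$.

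We keep Levin's idea of taking torsion points above integral points, but we need none of these three results. If $D$ lies over $\infty$ and the roots of a monic polynomial $p$, our points are solutions of
\begin{equation*}
p(t)=(1+\sqrt2)^n,\qquad \psi_\ell(t,x)=0,\qquad y^2=x^3+a(t)x+b(t),
\end{equation*}
where the last equation defines $X$ and $\psi_\ell$ is its $\ell$th division polynomial. The different of the field of a solution divides the Jacobian determinant of this triangular system, which in turn divides a fixed multiple of $p'(t)$. This one divisibility gives the whole discriminant bound, and the bound for $h_A$ is the trivial estimate for the roots of a polynomial. We obtain the quantitative form of the theorem \cite[Th.~6]{Lev} without its assumption that $D$ has an even number of fibers, and for every $A$.

Two of the devices used are old. Setting a product of linear factors equal to a constant is a classical source of explicit units \cite{ABC,BH}. The discriminant of $\psi_\ell$ is a standard tool for bounding the discriminants of torsion fields (see, e.g., \cite[\S4]{DP}).

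\section{Division Polynomials and the Dependence on $r$}
\label{smain}

As in \cite{Lev}, elliptic surfaces are nonsingular, projective, relatively minimal, and nonconstant. A semistable one over $\PP^1$ has $\chi(\co_X)\geq1$ and at least four singular fibers \cite{Bea}. Apart from basic properties of heights, we use the following standard facts.
\begin{enumerate}
\item[(a)] If $X\to B$ is an elliptic surface with a section, then $K$ is linearly equivalent to the pullback of a divisor of degree $2g(B)-2+\chi(\co_X)$ on $B$ \cite[Th.~12]{Kod}.
\item[(b)] For odd $\ell\geq 3$, the division polynomial $\psi_\ell=\ell x^{(\ell^2-1)/2}+\cdots\in\mathbb{Z}[a,b,x]$ is homogeneous when $x,a,b$ have weights $1,2,3$. For an elliptic curve $y^2=x^3+ax+b$ in characteristic zero, its roots are the $(\ell^2-1)/2$ distinct $x$-coordinates of the nonzero $\ell$-torsion points \cite[\S3.2]{Was}.
\item[(c)] If $L$ is a number field and $\beta$ is a root of a monic $q\in\co_L[T]$, then the different of $L(\beta)/L$ divides $q'(\beta)$. Differents multiply in towers, and the norm of the different is the discriminant \cite[Ch.~III, \S2]{Neu}.
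\end{enumerate}

Following Levin, we allow a coefficient $\lambda$ in front of $d(P)$; it is written $f(2)$ in \cite{Lev}. Theorem \ref{tintro} and Corollary \ref{call} follow from the case $\lambda=1$.

\begin{theorem}
\label{main}
Suppose that $X\to\PP^1$ is a semistable elliptic surface with a section and that $D$ is a sum of $N$ distinct fibers which includes every singular fiber, all over a number field $k$. Let $S$ be a finite set of places containing the archimedean ones, let $A$ be any divisor on $X$, and let
\begin{equation*}
0<\lambda<1+\frac{\chi(\co_X)}{N-2}.
\end{equation*}
Then every sufficiently small $\epsilon>0$ has the following property. For each Zariski-closed set $Z\subsetneq X$, there are points $P_n\in X(\kbar)\setminus(Z\cup D)$ of bounded degree with
\begin{equation}
\label{goal}
m_{D,S}(P_n)+h_K(P_n)-\lambda d(P_n)-\epsilon h_A(P_n)\longrightarrow+\infty.
\end{equation}
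In particular, even with $\lambda d(P)$ in place of $d(P)$ in \eqref{Vineq}, no exceptional set is valid for all $r$.
\end{theorem}

\begin{proof}
Extending $k$ changes degrees by a bounded factor and can only increase $d(P)$. So we may assume that $k$ contains the unit $\eta=1+\sqrt2$ and that, in a suitable coordinate $t$, the divisor $D$ lies over $\infty$ and the roots of
\begin{equation*}
p(t)=(t-\alpha_1)\cdots(t-\alpha_{N-1}),\qquad \alpha_i\in\Ok.
\end{equation*}
Let $W\subset X$ be the complement of $D$ and the section. A Weierstrass equation that is minimal over $k[t]$ identifies $W$ with the affine surface
\begin{equation*}
y^2=F(t,x)=x^3+a(t)x+b(t),\qquad p(t)\neq0.
\end{equation*}
There is a constant $c_A>0$ with $h_A\leq c_Ah(1:t:x:y)+O(1)$ on $W$. Indeed, it suffices to treat very ample $A$, and then the associated embedding is given by polynomials in $t,x,y$ on each member of a finite open cover of $W$. Put $w=\max(1,\deg a,\deg b)$ and take any $\epsilon>0$ for which
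\begin{equation*}
\delta=N-2+\chi(\co_X)-\lambda(N-2)-\epsilon c_Aw>0.
\end{equation*}

\emph{The points.} The set $Z$ meets all but finitely many fibers in a bounded number of points. Fix an odd $\ell\geq3$ with $\ell^2-1$ larger than this bound. Replacing $(x,y)$ by $(u^2x,u^3y)$ for a suitable integer $u$, which affects neither $c_A$ nor $w$, we arrange that $a,b\in\ell\Ok[t]$. By (b), $G=\psi_\ell/\ell$ then lies in $\Ok[t,x]$ and is monic in $x$.

Let $t_n$ be a root of $p(t)=\eta^n$. These numbers are distinct and of bounded degree, so $h(t_n)\to\infty$. For large $n$, one of the $\ell^2-1$ nonzero $\ell$-torsion points over $t_n$ lies outside $Z$. Call it $P_n=(t_n,x_n,y_n)$. Thus
\begin{equation}
\label{system}
p(t_n)=\eta^n,\qquad G(t_n,x_n)=0,\qquad y_n^2=F(t_n,x_n).
\end{equation}
The three equations are monic in $t_n$, $x_n$, and $y_n$, respectively. Hence the coordinates of $P_n$ are algebraic integers and $[k(P_n):k]\leq(N-1)(\ell^2-1)$. Each $t_n-\alpha_i$ divides $\eta^n$ and is therefore a unit. Implied constants below may depend on $\ell$, but not on $n$.

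\emph{The heights.} A Weil function for $D$ is $\log\bigl(\max(1,|t|_v)^N/|p(t)|_v\bigr)$. At $P_n$ it vanishes for every finite place $v$, so $m_{D,S}(P_n)=Nh(t_n)+O(1)$ by the product formula. With (a), this gives
\begin{equation}
\label{left}
m_{D,S}(P_n)+h_K(P_n)=(N-2+\chi(\co_X))h(t_n)+O(1).
\end{equation}
At an archimedean place, the homogeneity in (b) gives
\begin{equation*}
|x_n|\ll\max\bigl(|a(t_n)|^{1/2},|b(t_n)|^{1/3}\bigr),
\end{equation*}
and so $|x_n|,|y_n|\ll\max(1,|t_n|)^w$. Finite places contribute nothing to $h(1:t_n:x_n:y_n)$. Therefore
\begin{equation}
\label{height}
h_A(P_n)\leq c_Aw\,h(t_n)+O(1).
\end{equation}

\emph{The discriminant.} Let $R\in\Ok[t]$ be the discriminant of $FG$ with respect to $x$. Whenever $p(t)\neq0$, the roots of $FG$ are simple, since they are the $x$-coordinates of the nonzero $2$-torsion and $\ell$-torsion points of an elliptic curve and $\ell$ is odd. So $R=c\prod_i(t-\alpha_i)^{e_i}$ with $0\neq c\in\Ok$, and $R(t_n)$ is $c$ times a unit. For a monic polynomial with integral coefficients, the derivative at a root divides the discriminant. Hence
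\begin{equation*}
(FG)_x(t_n,x_n)=y_n^2\,G_x(t_n,x_n)\quad\text{divides}\quad c.
\end{equation*}
Now apply (c) to the three equations \eqref{system} in turn. The different of $k(P_n)/k$ divides $p'(t_n)\cdot G_x(t_n,x_n)\cdot 2y_n$, and therefore divides $2c\,p'(t_n)$, which is nonzero for large $n$. Since $p'$ has degree $N-2$, taking norms yields
\begin{equation}
\label{disc}
d(P_n)\leq (N-2)h(t_n)+O(1).
\end{equation}

By \eqref{left}, \eqref{height}, and \eqref{disc}, the expression in \eqref{goal} is at least $\delta h(t_n)+O(1)$, which tends to infinity.
\end{proof}

Note that Mahler's inequality would give only $d(t_n)\leq(2N-4)h(t_n)+O(1)$ here. The derivative does better because the unit occurs only in the constant term of $p(t)-\eta^n$.

The Hesse pencil $z_0^3+z_1^3+z_2^3=3tz_0z_1z_2$ defines a rational elliptic surface with a section, whose singular fibers are four triangles. Taking $N=4$ and $\chi(\co_X)=1$ in Theorem \ref{main}, we recover \cite[Cor.~10]{Lev}.
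\begin{corollary}[Levin]
Suppose that on surfaces Conjecture \ref{Vconj} holds with no bound on the degree once $d(P)$ is replaced by $\lambda d(P)$. Then $\lambda\geq\frac32$.
\end{corollary}

Finally, Levin obtains examples with $D=0$ \cite[Th.~11]{Lev} from a ramified covering trick of Vojta \cite[Prop.~5.4.1]{Vo} and a second use of the Chevalley--Weil theorem. Our points lift to a suitable covering with no field extension at all, which gives the following version.
\begin{corollary}
For each $0<\lambda<\frac32$, there are a nonsingular projective surface $V$ over a number field and a big divisor on $V$ for which the conclusion of Theorem \ref{main} holds with $D=0$.
\end{corollary}
\begin{proof}
Keep the notation of the preceding proof, with $X$ the Hesse surface, $N=4$, and $A$ ample. Choose $M$ prime to $3$ with $3-4/M>2\lambda$. Let $B$ be the nonsingular projective model of $s^M=p(t)$. It is totally ramified over four points of $\PP^1$ and unramified elsewhere, so $2g(B)-2=2M-4$. The minimal resolution $V$ of $X\times_{\PP^1}B$ is an elliptic surface whose four singular fibers have type $I_{3M}$, so $\chi(\co_V)=M$. The pullback $A'$ of $A$ to $V$ is big.

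Given a proper closed subset of $V$, let $Z$ be its image in $X$ and construct the points $P_n$ as above. Setting $s=\eta^n$ lifts $P_{Mn}$ to a point $Q_n\in V$ with $k(Q_n)=k(P_{Mn})$. By (a), $K_V$ comes from a divisor of degree $3M-4$ on $B$, while $t$ has degree $M$. Heights on a curve are asymptotically proportional to degrees, so \eqref{height} and \eqref{disc} give
\begin{equation*}
h_{K_V}(Q_n)-\lambda d(Q_n)-\epsilon h_{A'}(Q_n)\geq\Bigl(3-\frac4M-2\lambda-\epsilon c_Aw+o(1)\Bigr)h(t_{Mn}).
\end{equation*}
This tends to infinity whenever $\epsilon c_Aw<3-4/M-2\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC}
N.~C. Ankeny, R.~Brauer, and S.~Chowla, \emph{A note on the class-numbers of algebraic number fields}, Amer. J. Math. \textbf{78} (1956), 51--61.

\bibitem{ACG}
P.~Autissier, A.~Chambert-Loir, and C.~Gasbarri, \emph{On the canonical degrees of curves in varieties of general type}, Geom. Funct. Anal. \textbf{22} (2012), 1051--1061.

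\bibitem{Bea}
A.~Beauville, \emph{Le nombre minimum de fibres singuli\`eres d'une courbe stable sur $\PP^1$}, Ast\'erisque \textbf{86} (1981), 97--108.

\bibitem{BH}
L.~Bernstein and H.~Hasse, \emph{An explicit formula for the units of an algebraic number field of degree $n\geq2$}, Pacific J. Math. \textbf{30} (1969), 293--365.

\bibitem{DP}
R.~Dvornicich and L.~Paladino, \emph{On the division fields of an elliptic curve and an effective bound to the hypotheses of the local-global divisibility}, arXiv:2001.03429.

\bibitem{Kod}
K.~Kodaira, \emph{On the structure of compact complex analytic surfaces. I}, Amer. J. Math. \textbf{86} (1964), 751--798.

\bibitem{Lev}
A.~Levin, \emph{The exceptional set in Vojta's conjecture for algebraic points of bounded degree}, Proc. Amer. Math. Soc. \textbf{140} (2012), 2267--2277. Numbering as in arXiv:1011.6561.

\bibitem{LMW}
A.~Levin, D.~McKinnon, and J.~Winkelmann, \emph{On the error terms and exceptional sets in conjectural second main theorems}, Q. J. Math. \textbf{59} (2008), 487--498.

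\bibitem{Mah}
K.~Mahler, \emph{An inequality for the discriminant of a polynomial}, Michigan Math. J. \textbf{11} (1964), 257--262.

\bibitem{Mir}
R.~Miranda, \emph{The basic theory of elliptic surfaces}, ETS Editrice, Pisa, 1989.

\bibitem{Neu}
J.~Neukirch, \emph{Algebraic number theory}, Grundlehren Math. Wiss., vol. 322, Springer, Berlin, 1999.

\bibitem{Vo}
P.~Vojta, \emph{Diophantine approximations and value distribution theory}, Lecture Notes in Math., vol. 1239, Springer, Berlin, 1987.

\bibitem{Vo3}
P.~Vojta, \emph{A refinement of Schmidt's subspace theorem}, Amer. J. Math. \textbf{111} (1989), 489--518.

\bibitem{Vo2}
P.~Vojta, \emph{A more general $abc$ conjecture}, Internat. Math. Res. Notices (1998), no.~21, 1103--1116.

\bibitem{Was}
L.~C. Washington, \emph{Elliptic curves: number theory and cryptography}, 2nd ed., Chapman \& Hall/CRC, Boca Raton, 2008.

\end{thebibliography}
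\end{document}
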